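\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{SBV regularity in the least gradient problem on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35J25, 35J75, 49Q05, 49Q22}
\keywords{Least gradient problem, SBV functions, Optimal transport, Minimal surfaces}

\begin{document}

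\begin{abstract}
We show that solutions to the least gradient problem on a bounded convex set in $\R^N$, $N\ge2$, inherit SBV regularity from the boundary data if and only if $N=2$. For $N\ge3$, every such set carries a piecewise constant SBV datum whose unique solution is a Cantor function. We also prove, in all dimensions, that the singular part of a solution has locally constant trace wherever the datum is of class $W^{1,1}$. Hence a solvable problem whose datum has finitely many Sobolev pieces has an SBV solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of solutions to the least gradient problem (see \cite{BGG,GM,MRL,SWZ})
\begin{equation}\label{eq:lgp}\tag{LGP}
\inf\bigg\{\int_\Omega|Du|:\quad u\in BV(\Omega),\quad Tu=g\bigg\},
\end{equation}
where $Tu$ is the trace of $u$ on $\partial\Omega$. Unless stated otherwise, $\Omega\subset\R^N$ is an open bounded convex set and $N\ge2$. We ask whether the absence of a Cantor part passes from the datum to the solutions, that is, whether
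\begin{equation}\label{eq:question}
g\in SBV(\partial\Omega)\quad\Longrightarrow\quad\text{every solution to \eqref{eq:lgp} lies in }SBV(\Omega).
\end{equation}

We first review earlier work. For continuous data on strictly convex domains, Sternberg, Williams and Ziemer \cite{SWZ} constructed a unique continuous solution out of area-minimising level sets. For data in $BV(\partial\Omega)$, solutions exist on strictly convex planar domains \cite{Gor18} and on $C^2$ domains of positive mean curvature in any dimension \cite{Mey}, but they need not be unique \cite{MRL}. Existence on other planar domains is studied in \cite{DRS,RS}.

In the plane, \eqref{eq:lgp} is equivalent to an optimal transport problem between two measures on $\partial\Omega$, see \cite{GRS,DS}. Dweik and Santambrogio \cite{DS} used this to prove $W^{1,p}$ estimates for $p\le2$ on uniformly convex domains, and a weighted version appears in \cite{DG}. Building on \cite{DS}, G\'orny proved \eqref{eq:question} when $N=2$ and $\Omega$ is uniformly convex \cite[Theorem 4.1]{Gor21}. To our knowledge, this is the most general result on \eqref{eq:question} so far. The transport formulation is not available for $N\ge3$. For $N\le7$, Backus \cite{Bac} showed that a function of least gradient locally splits into absolutely continuous, Cantor and jump parts of least gradient, extending a decomposition from \cite{Gor18}. That is an interior result, and it does not say which of the parts occur for a given datum.

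We settle \eqref{eq:question} for all convex sets: \emph{it holds if $N=2$, and it fails on every $\Omega$ if $N\ge3$}. The planar statement is part of Theorem \ref{thm:plane}, which needs neither uniform nor strict convexity. It identifies each of the three parts of $|Du|$ in terms of the endpoints of transport rays, and gives
\[
|D^cu|(\Omega)\le\diam(\Omega)\,|D^cg|(\partial\Omega)\qquad\text{for all }g\in BV(\partial\Omega).
\]
Convexity cannot simply be dropped, even for smooth domains and Lipschitz data (Example \ref{ex:nonconvex}). The negative statement is Theorem \ref{thm:counter}. The datum there is piecewise constant and its jumps lie on two hypersurfaces of $\partial\Omega$, which are smooth if $\Omega$ is. The solution is unique, continuous in $\Omega$, and satisfies $Du=D^cu\ne0$.

We then ask what remains true in higher dimensions. Theorem \ref{thm:singular} states that in every dimension $D^su$ is the derivative of a function of least gradient, whose trace is locally constant on any open set where $g$ is of class $W^{1,1}$. So if $g$ consists of finitely many $W^{1,1}$ pieces and \eqref{eq:lgp} has a solution, then it has a solution in $SBV(\Omega)$ (Corollary \ref{cor:pieces}). By Theorem \ref{thm:counter}, ``finitely many'' cannot be replaced by ``countably many''. When there are several solutions, we obtain SBV regularity of all of them only under a countability condition on the associated Plateau problems. This condition holds if $N\le7$ and the interfaces between the pieces are smooth (Corollary \ref{cor:smooth}).

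Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:plane} treats the planar case, and Section \ref{sec:counter} contains the counterexample. In Section \ref{sec:singular} we study the singular part of a solution, and in Section \ref{sec:pieces} we apply the result to piecewise Sobolev data.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{AFP}. For $u\in BV(\Omega)$ we write $Du=D^au+D^ju+D^cu$ and $D^su=D^ju+D^cu$. The jump part is concentrated on a set which is $\sigma$-finite for $\HH^{N-1}$. The Cantor part is singular and vanishes on all such sets. Function spaces on $\partial\Omega$ are defined through Lipschitz charts, and $n$ is the outer unit normal.

Besides the coarea formula, we use three standard facts. First, $T\chi_{\{u>t\}}=\chi_{\{Tu>t\}}$ for a.e.\ $t$. Second, if $Tw=0$, then the integral of $|w|$ over $\{\dist(\cdot,\partial\Omega)<\sigma\}$ is $o(\sigma)$. Third, since $\Omega$ is convex, every curl-free finite vector measure in $\Omega$ is the derivative of a function in $BV(\Omega)$.

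A function $u$ is \emph{of least gradient} if it solves \eqref{eq:lgp} with $g=Tu$.

\begin{lemma}\label{lem:basic}
Let $u\in BV(\Omega)$ be of least gradient. \\
(1) If $u=w_1+w_2$ and $|Du|(\Omega)=|Dw_1|(\Omega)+|Dw_2|(\Omega)$, then $w_1$ and $w_2$ are of least gradient. This applies when $w_1$ is a truncation of $u$, and when $Dw_1$ is the restriction of $Du$ to a Borel set. \\
(2) If $c\le Tu\le c'$, then $c\le u\le c'$.
\end{lemma}

\begin{proof}
Adding $w_2$ to a better competitor for $w_1$ would give a better competitor for $u$. This proves (1). For (2), let $w_1$ be the truncation of $u$ at $c$ and $c'$. Then $w_2=u-w_1$ is of least gradient and has zero trace, so it vanishes.
\end{proof}

Next we recall the link with optimal transport. For a finite positive measure $\gamma$ on $\partial\Omega\times\partial\Omega$, define
\[
\sigma_\gamma(B)=\int\HH^1([x,y]\cap B)\dd\gamma(x,y),\qquad B\subset\overline\Omega\text{ Borel}.
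\]
The following result comes from \cite{GRS,DS}; for this form see \cite[Theorems 2.2 and 2.3]{Gor21}.

\begin{theorem}\label{thm:transport}
Let $N=2$, $g\in BV(\partial\Omega)$ and $f=\partial_\tau g$. For every solution $u$ to \eqref{eq:lgp} there is a transport plan $\gamma$ between $f^+$ and $f^-$, optimal for the cost $|x-y|$, such that $\sigma_\gamma(\partial\Omega)=0$ and $\sigma_\gamma=|Du|$ in $\Omega$.
\end{theorem}

In higher dimensions we work with level sets. A set $E$ is \emph{minimal} in an open set $O$ if $P(E;B)\le P(F;B)$ whenever $E\triangle F\Subset B\Subset O$ with $B$ open. We identify a minimal set with its open representative, the set of points near which it has full measure. Superlevel sets of a function of least gradient are minimal in $\Omega$ by \cite[Theorem 1]{BGG}. Points (1) and (2) below are classical \cite{Giu,Mag}, and (3) is Simon's strict maximum principle \cite{Sim} in the form used in \cite{SWZ}.

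\begin{theorem}\label{thm:minimal}
Let $E$ be minimal in a bounded open set $O$. \\
(1) The support of $|D\chi_E|$ in $O$ is $\partial E\cap O$, and $\HH^{N-1}(\partial E\cap B(x,r))\le Cr^{N-1}$ if $B(x,r)\Subset O$. The reduced boundary $\partial^*E\cap O$ is a smooth hypersurface, relatively open in $\partial E$, and the rest of $\partial E\cap O$ is $\HH^{N-2}$-null. \\
(2) Every $x\in\partial^*E\cap O$ is the centre of a cylinder $B''\times I$, in suitable coordinates, with the following property. If $F$ is minimal in $O$ and $|E\triangle F|$ is small enough, then $F\cap(B''\times I)$ is the subgraph of a solution $B''\to I$ to the minimal surface equation with gradient bounded by $1$. \\
(3) If $E'\subset E$ is minimal in $O$ and $x\in\partial E'\cap\partial E\cap O$, then $E'=E$ near $x$.
\end{theorem}

\section{Regularity in two dimensions}\label{sec:plane}

In this Section $N=2$. The proof in \cite{Gor21} splits the transport plan according to the endpoints of the rays, and then applies the estimates of \cite{DS}; this is where uniform convexity enters. We keep the splitting and replace the estimates by a direct argument. It rests on the Lipschitz dependence of non-crossing segments on their points, a familiar device in the Monge problem (see for instance \cite{CFM}).

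Let $X\subset\partial\Omega$ be an $\HH^1$-null Borel set carrying the singular part of $f=\partial_\tau g$, and let $X_j\subset X$ be the set of atoms of $f$. For a plan $\gamma$, set
\[
\gamma_j=\gamma\res(X_j\times X_j),\qquad\gamma_c=\gamma\res(X\times X)-\gamma_j,\qquad\gamma_a=\gamma-\gamma_j-\gamma_c.
\]

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be an open bounded convex set and $g\in BV(\partial\Omega)$. Let $u$ be a solution to \eqref{eq:lgp}, and let $\gamma$ be given by Theorem \ref{thm:transport}. Then
\[
|D^au|=\sigma_{\gamma_a},\qquad|D^ju|=\sigma_{\gamma_j},\qquad|D^cu|=\sigma_{\gamma_c}.
\]
In particular, $|D^cu|(\Omega)\le\diam(\Omega)|D^cg|(\partial\Omega)$, and $u\in SBV(\Omega)$ whenever $g\in SBV(\partial\Omega)$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\mathcal C$ be the set of pairs $(x,y)\in\supp\gamma$ such that $x\ne y$ and the open segment $]x,y[$ lies in $\Omega$. We call these segments chords. The plan gives no mass to the diagonal, because $f^+\perp f^-$. Any segment between two boundary points whose interior is not contained in $\Omega$ lies in $\partial\Omega$, and $\sigma_\gamma(\partial\Omega)=0$. Hence $\gamma$ is concentrated on $\mathcal C$. Optimality gives $|x-y|+|x'-y'|\le|x-y'|+|x'-y|$ for any two pairs in $\supp\gamma$. By the triangle inequality, two chords which meet are collinear, and so they coincide.

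{\bf Step 2.} Fix $(x_0,y_0)\in\mathcal C$ and choose coordinates in which its chord lies on the horizontal axis, with $x_0$ on the left. For small $|r|$, the section of $\Omega$ at height $r$ is an interval $(\alpha(r),\beta(r))$. The function $\alpha$ is convex and $\beta$ is concave, so both are $\Lambda$-Lipschitz near $0$ for some $\Lambda\ge1$. Thus $(x_0,y_0)$ has a neighbourhood $\mathcal V$ in $\mathcal C$ whose elements have the form
\[
x=(\alpha(r),r),\qquad y=(\beta(r'),r'),
\]
and the line through $x$ and $y$ is the graph of an affine function $\ell$ with slope at most $1/(2\Lambda)$ in absolute value.

Take two distinct elements of $\mathcal V$ and put $\Delta=\ell_1-\ell_2$. The bound on the slope of $\ell_2$ gives
\[
\Delta(\alpha(r_1))=c\,(r_1-r_2),\qquad\Delta(\beta(r_1'))=c'(r_1'-r_2'),\qquad c,c'\in[\tfrac12,\tfrac32].
\]
By Step 1, $\Delta$ has no zero in $(\alpha(r_1),\beta(r_1'))$, so $r_1-r_2$ and $r_1'-r_2'$ do not have opposite signs. Hence $t=r+r'$ is injective on $\mathcal V$, and $r,r'$ are nondecreasing $1$-Lipschitz functions of $t$. Moreover, for $\kappa>0$ and $\alpha(r_1)+\kappa\le s\le\beta(r_1')-\kappa$,
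\begin{equation}\label{eq:bilip}
\frac{\kappa}{2\diam(\Omega)}|t_1-t_2|\le|\ell_1(s)-\ell_2(s)|\le\frac32|t_1-t_2|.
\end{equation}
Extend $r(t)$ and $r'(t)$ to nondecreasing Lipschitz functions on $\R$ with sum $t$. Their derivatives add up to $1$, so $|r(Z)|+|r'(Z)|=|Z|$ for every Borel set $Z\subset\R$. Together with \eqref{eq:bilip}, applied for $\kappa=1/k$, $k\in\mathbb N$, this yields the following property.

\smallskip
$(*)$ \emph{Let $\mathcal W\subset\mathcal V$ be a Borel set all of whose chords meet a given vertical line. The set of intersection points is $\HH^1$-null if and only if both projections of $\mathcal W$ to $\partial\Omega$ are $\HH^1$-null.}
\smallskip

Countably many sets $\mathcal V$ cover $\mathcal C$, so in the next step we may restrict $\gamma$ to one of them.

{\bf Step 3.} Let $Z\subset\Omega$ be a Borel set with $|Z|=0$. Let $\mathcal W_s$ be the set of pairs in $\mathcal V$ whose chord contains a point of $Z$ with first coordinate $s$. For a.e.\ $s$, both projections of $\mathcal W_s$ are null by $(*)$. Since $f^\pm$ are absolutely continuous outside $X$, the parts of $\mathcal W_s$ where $x\notin X$ or $y\notin X$ have $\gamma$-measure zero. Therefore
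\[
\sigma_{\gamma_a\res\mathcal V}(Z)\le2\int_\R\gamma_a(\mathcal W_s)\dd s=0,
\]
and $\sigma_{\gamma_a}$ is absolutely continuous. On the other hand, if $\mathcal W\subset\mathcal V\cap(X\times X)$ is compact, then the union of its chords is a Borel set whose vertical sections are null by $(*)$. By inner regularity, $\sigma_{\gamma_j}$ and $\sigma_{\gamma_c}$ are singular.

{\bf Step 4.} The measure $\sigma_{\gamma_j}$ is concentrated on countably many segments. The measure $\gamma_c$ has no atoms, since both coordinates of an atom of $\gamma$ lie in $X_j$. A set which is $\sigma$-finite for $\HH^1$ meets only countably many of the disjoint chords in positive length, so $\sigma_{\gamma_c}$ vanishes on it. This identifies the three parts of $|Du|=\sigma_{\gamma_a}+\sigma_{\gamma_j}+\sigma_{\gamma_c}$. Finally, the mass of $\gamma_c$ is at most $f^+(X\setminus X_j)+f^-(X\setminus X_j)=|D^cg|(\partial\Omega)$.
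\end{proof}

Convexity was used to make each chord transversal to the boundary. Without it, a Cantor part can appear for very regular data.

\begin{example}\label{ex:nonconvex}\normalfont
Let $Z\subset(0,1)$ be compact and nowhere dense with $|Z|>0$. Take $b\in C^\infty(\R)$ such that $b'\ge0$ and $b'$ vanishes exactly on $Z$. Then $b$ is strictly increasing and $|b(Z)|=0$. Let $\Omega\subset\R^2$ be a bounded $C^\infty$ domain whose section at every height $x_2\in[b(0),b(1)]$ is the interval $(b^{-1}(x_2),b^{-1}(x_2)+2)$. Set
\[
u(x_1,x_2)=|\{s\in Z:b(s)\le x_2\}|.
\]
This function is continuous and nonconstant, and $Du$ is concentrated on $\R\times b(Z)$, so $Du=D^cu\neq0$. Its trace equals $|Z\cap[0,s]|$ at the points $(s,b(s))$ and $(s+2,b(s))$, $s\in[0,1]$, and is locally constant elsewhere. Hence it is Lipschitz. If $Tv=Tu$, then $|Dv|(\Omega)\ge D_2v(\Omega)=D_2u(\Omega)=|Du|(\Omega)$, so $u$ is of least gradient.
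\end{example}

We close with a comment on the anisotropic case. We used only that $|Du|$ is comparable to $\sigma_\gamma$ and that chords do not cross. By \cite[Section 2]{DS}, both facts hold when the total variation is measured in a strictly convex norm. So SBV regularity on convex planar domains holds for such norms as well.

\section{Loss of regularity in higher dimensions}\label{sec:counter}

In the plane, a component of a level line has two endpoints, so only countably many components can end in jump points of $g$. For $N\ge3$, the boundary of one connected minimal surface can run along infinitely many pieces of the jump set, and changing any of them moves the whole surface. This is the mechanism behind the following result.

\begin{theorem}\label{thm:counter}
Let $N\ge3$ and let $\Omega\subset\R^N$ be an open bounded convex set. There exists $g\in SBV(\partial\Omega)$ with the following properties. \\
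(1) The function $g$ is locally constant outside the union of two embedded Lipschitz $(N-2)$-spheres in $\partial\Omega$. These are of class $C^\infty$ if $\partial\Omega$ is. \\
(2) Problem \eqref{eq:lgp} has exactly one solution $u$. \\
(3) The solution is continuous in $\Omega$, nonconstant, and rational almost everywhere. In particular, $Du=D^cu\ne0$ and $u\notin SBV(\Omega)$.
\end{theorem}

As in \cite{SWZ}, we build $u$ from its level sets and separate them by the strict maximum principle. Assume that $0\in\Omega$, and identify $\partial\Omega$ with $S^{N-1}$ by the radial projection, which is bi-Lipschitz. Write points of $S^{N-1}$ as $(\omega\cos\vartheta,\sin\vartheta)$ with $\omega\in S^{N-2}$ and $|\vartheta|\le\pi/2$. Fix $\omega_0\in S^{N-2}$, and let $\mathcal F$ be the class of smooth functions $\varphi:S^{N-2}\to[0,1]$ with $\varphi(\pm\omega_0)=0$. For $\varphi\in\mathcal F$, define subsets of $\partial\Omega$ by
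\[
A^-_\varphi=\{\vartheta<\varphi(\omega)\},\qquad\Gamma_\varphi=\{\vartheta=\varphi(\omega)\},\qquad A^+_\varphi=\{\vartheta>\varphi(\omega)\}.
\]
The sets $A^\pm_\varphi$ are open and connected. The closure of each contains two points on opposite rays from $0$, so neither lies in a supporting hyperplane of $\Omega$. For $E\subset\Omega$ of finite perimeter, let
\[
J_\varphi(E)=P(E;\Omega)+\int_{\partial\Omega}|T\chi_E-\chi_{A^-_\varphi}|\dd\HH^{N-1}.
\]
This functional is lower semicontinuous in $L^1$, so it has minimisers. They are minimal in $\Omega$, and we take their open representatives.

\begin{lemma}\label{lem:attain}
Let $E$ minimise $J_\varphi$. Then $E$ is empty near each point of $A^+_\varphi$ and coincides with $\Omega$ near each point of $A^-_\varphi$. Moreover, $\chi_E$ solves \eqref{eq:lgp} with datum $\chi_{A^-_\varphi}$.
\end{lemma}

\begin{proof}
Let $x\in A^+_\varphi$ and let $B$ be a ball around $x$ with $B\cap\partial\Omega\subset A^+_\varphi$. Regard $E$ as a subset of $\R^N$. If $F\triangle E\Subset B$, then
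\[
0\le J_\varphi(F\cap\Omega)-J_\varphi(E)=P(F\cap\Omega;B)-P(E;B)\le P(F;B)-P(E;B),
\]
because intersecting with a convex set does not increase the perimeter. So $E$ is minimal in $B$.

Suppose that $x\in\partial E$, and let $H\supset\Omega$ be an open half-space with $x\in\partial H$. By Theorem \ref{thm:minimal}(3), we have $E=\Omega=H$ near $x$. Thus $\partial E\cap A^+_\varphi$ is open and closed in $A^+_\varphi$, and $\partial\Omega$ is flat near each of its points. If this set were nonempty, the connected set $A^+_\varphi$ would lie in one supporting hyperplane, which is false. Hence $E$ is empty near $x$. The same argument applies to $\Omega\setminus E$ and $A^-_\varphi$.

It follows that $T\chi_E=\chi_{A^-_\varphi}$. If $v$ has this trace too, then so does $\chi_{\{v>t\}}$ for a.e.\ $t\in(0,1)$. The coarea formula gives $|Dv|(\Omega)\ge\min J_\varphi=P(E;\Omega)$.
\end{proof}

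\begin{lemma}\label{lem:separate}
Let $\varphi',\varphi\in\mathcal F$ with $\varphi'\le\varphi$ and $\varphi'\not\equiv\varphi$. If $E'$ minimises $J_{\varphi'}$ and $E$ minimises $J_\varphi$, then $\overline{E'}\cap\Omega\subset E$.
\end{lemma}

\begin{proof}
Assume first that $E'\subset E$. We must show that $Z=\partial E'\cap\partial E\cap\Omega$ is empty. By Theorem \ref{thm:minimal}(3), it is open and closed in $\partial E\cap\Omega$. So $D\chi_E\res Z$ is locally equal either to $D\chi_E$ or to $0$. Hence it is curl-free, and equals $Dw$ for some $w\in BV(\Omega)$. By Lemmas \ref{lem:attain} and \ref{lem:basic}(1), $w$ is of least gradient.

By Lemma \ref{lem:attain}, $w$ is constant near each point of
\[
\partial\Omega\setminus(\Gamma_\varphi\cap\Gamma_{\varphi'})=A^-_\varphi\cup A^+_{\varphi'}.
\]
This set has full measure. It is connected, because $A^-_\varphi$ and $A^+_{\varphi'}$ are connected and intersect. Thus $Tw$ is constant, and so is $w$. Since $Z$ is relatively open in the support of $|D\chi_E|$, it is empty.

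In general, submodularity of the perimeter and of the boundary term gives
\[
J_{\varphi'}(E\cap E')+J_\varphi(E\cup E')\le J_{\varphi'}(E')+J_\varphi(E).
\]
So $E\cap E'$ minimises $J_{\varphi'}$. By the first part, $E\cap E'$ and $E'\setminus E$ have disjoint closures in $\Omega$. Therefore $P(E';\Omega)=P(E\cap E';\Omega)+P(E'\setminus E;\Omega)$. By Lemma \ref{lem:attain}, the first two perimeters both equal $\min J_{\varphi'}$. As $E\neq\emptyset$, it follows that $|E'\setminus E|=0$, and the first part applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
{\bf Step 1.} Let $V(\varphi)$ be the supremum of the volumes of minimisers of $J_\varphi$. If $\varphi_k\to\varphi$ uniformly, then $J_{\varphi_k}\to J_\varphi$ uniformly. By compactness and lower semicontinuity, minimisers of $J_{\varphi_k}$ subconverge in $L^1$ to a minimiser of $J_\varphi$. So $V$ is upper semicontinuous on $\mathcal F$ for the uniform norm.

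Let $(q_i)$ be an enumeration of $\mathbb Q\cap(0,1)$. Since $N\ge3$, there are pairwise disjoint closed balls $B_i\subset S^{N-2}\setminus\{\pm\omega_0\}$, $i\in\mathbb N$. We choose inductively nonzero functions $b_i\in\mathcal F$, supported in $B_i$, with $\|b_i\|_{C^i}\le2^{-i}$. For a set of indices $I$, write $\varphi^I=\sum_{i\in I}b_i$. Once $b_1,\dots,b_k$ are chosen, take $\tau_k>0$ such that
\begin{equation}\label{eq:usc}
V(\psi)\le V(\varphi^I)+k^{-2}\qquad\text{whenever }I\subset\{1,\dots,k\},\ \psi\in\mathcal F,\ \|\psi-\varphi^I\|_\infty\le\tau_k,
\end{equation}
and require that $\|b_i\|_\infty\le\tau_k$ for all $i>k$.

{\bf Step 2.} Let $U_i=\{0<\vartheta<b_i(\omega)\}$, and define
\[
g=\chi_{\{\vartheta<0\}}+\sum_iq_i\chi_{U_i},\qquad\varphi_t=\sum_{q_i>t}b_i\in\mathcal F\quad\text{for }t\in[0,1).
\]
The perimeter of $U_i$ in $\partial\Omega$ is at most $C\HH^{N-2}(B_i)$, so $g\in BV(\partial\Omega)$. The function $g$ is locally constant outside $\{\vartheta=0\}\cup\Gamma_{\varphi_0}$, a set of finite $\HH^{N-2}$ measure. Hence $g\in SBV(\partial\Omega)$, and (1) holds. Up to null sets, $\{g>t\}=A^-_{\varphi_t}$.

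{\bf Step 3.} For $t\in(0,1)$, let $E_t$ be a minimiser of $J_{\varphi_t}$. If $s<t$, then some $q_i$ lies in $(s,t)$, so Lemma \ref{lem:separate} gives $\overline{E_t}\cap\Omega\subset E_s$. Set
\[
u(x)=\sup\big(\{0\}\cup\{t:x\in E_t\}\big).
\]
The sets $\{u>t\}=\bigcup_{s>t}E_s$ are open, and the sets $\{u\ge t\}=\bigcap_{s<t}\overline{E_s}\cap\Omega$ are relatively closed. So $u$ is continuous. For a.e.\ $t$ we have $\{u>t\}=E_t$ up to a null set, and $P(E_t;\Omega)\le\HH^{N-1}(\partial\Omega)$. Therefore $u\in BV(\Omega)$, and $Tu=g$ by Lemma \ref{lem:attain}.

If $Tv=g$, then $P(\{v>t\};\Omega)\ge P(E_t;\Omega)$ for a.e.\ $t\in(0,1)$. By the coarea formula, $u$ solves \eqref{eq:lgp}. If $v$ is another solution, then $0\le v\le1$ and $\{v>t\}$ minimises $J_{\varphi_t}$ for a.e.\ $t$. By Lemma \ref{lem:separate}, $E_{s'}\subset\{v>t\}\subset E_s$ for $s<t<s'$, so $v=u$. This proves (2).

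{\bf Step 4.} Fix $k$, and let $\Lambda$ be one of the $k+1$ components of $(0,1)\setminus\{q_1,\dots,q_k\}$. The set $I=\{i\le k:q_i>t\}$ is the same for all $t\in\Lambda$. For these $t$ we have $\varphi^I\le\varphi_t\le\varphi^I+\tau_k$, since the $b_i$ have disjoint supports, and $\varphi_t\not\equiv\varphi^I$. By Lemma \ref{lem:separate}, $E_t$ contains every minimiser of $J_{\varphi^I}$. With \eqref{eq:usc}, we get
\[
V(\varphi^I)\le|E_t|\le V(\varphi^I)+k^{-2}\qquad\text{for all }t\in\Lambda.
\]
Hence $|\{u\in\Lambda\}|\le k^{-2}$, and so $|\{u\notin\mathbb Q\}|\le(k+1)k^{-2}$. Letting $k\to\infty$ shows that $u$ is rational a.e. The approximate gradient vanishes a.e.\ on each set $\{u=q\}$, so $D^au=0$. By continuity $D^ju=0$, and $u$ is nonconstant because $g$ is.
\end{proof}

\section{The singular part of a solution}\label{sec:singular}

In the example above, $g$ has infinitely many pieces. To see that this is the cause of the Cantor part, we need to trace the singular part of $Du$ back to the boundary. The main result of this Section does so in every dimension.

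\begin{theorem}\label{thm:singular}
Let $\Omega\subset\R^N$ be an open bounded convex set, and let $u$ solve \eqref{eq:lgp} with $g\in L^1(\partial\Omega)$. Then $u=u^a+u^s$, where both terms are of least gradient, $u^a\in W^{1,1}(\Omega)$ and $Du^s=D^su$. If $U\subset\partial\Omega$ is relatively open and $g\in W^{1,1}_{loc}(U)$, then $Tu^s$ is constant a.e.\ on each connected component of $U$.
\end{theorem}

We begin with the decomposition. For $N\le7$, a local version is due to Backus \cite{Bac}. The use of the Harnack inequality to compare nearby leaves goes back to Solomon \cite{Sol}.

\begin{proposition}\label{prop:curlfree}
If $u\in BV(\Omega)$ is of least gradient, then $D^su$ is curl-free.
\end{proposition}

\begin{proof}
Let $S$ be a Borel set with $|S|=0$ and $D^su=Du\res S$. Write $E_t=\{u>t\}$ and $R_t=\partial^*E_t\cap\Omega$, and let $\nu$ be the inner normal to $E_t$.

{\bf Step 1.} We claim that for a.e.\ $t$ the set $R_t\cap S$ agrees $\HH^{N-1}$-a.e.\ with a union $R^s_t$ of connected components of $R_t$.

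Let $|\{u=t_0\}|=0$ and $x\in R_{t_0}$. Then $E_t\to E_{t_0}$ in $L^1$ as $t\to t_0$. By Theorem \ref{thm:minimal}(2), there are a cylinder $B''\times I$ centred at $x$ and an open interval $\Lambda\ni t_0$ such that, for $t\in\Lambda$, the set $E_t$ is the subgraph of a solution $f_t$ to the minimal surface equation in this cylinder, with $|\nabla f_t|\le1$. The map $t\mapsto f_t$ is nonincreasing. The difference of two such solutions has a sign and solves a linear uniformly elliptic equation in divergence form. On a smaller concentric ball $B'$, the Harnack inequality gives
\begin{equation}\label{eq:harnack}
|f_s(y)-f_t(y)|\le C|f_s(y_0)-f_t(y_0)|\qquad\text{for all }y,y_0\in B'\text{ and }s,t\in\Lambda.
\end{equation}
Fix $y_0\in B'$. Up to a null set, $\Lambda$ is the union of the sets $\Lambda_0$ and $\Lambda_1$ on which $t\mapsto f_t(y_0)$ has zero and finite nonzero derivative, respectively. Let
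\[
\mu_i=\int_{\Lambda_i}\HH^{N-1}\res\big(R_t\cap(B'\times I)\big)\dd t\le|Du|.
\]
By \eqref{eq:harnack}, for every $y\in B'$ the map $t\mapsto f_t(y)$ has zero derivative on $\Lambda_0$, so it sends $\Lambda_0$ to a null set. By Fubini's theorem, $\mu_0$ is singular, and hence it is concentrated on $S$. Again by \eqref{eq:harnack}, $\Lambda_1$ is a countable union of sets on which $t\mapsto f_t(y)$ has a Lipschitz inverse. Since a.e.\ vertical section of $S$ is null, $\mu_1(S)=0$.

Thus for a.e.\ $t\in\Lambda$ the graph $R_t\cap(B'\times I)$ lies either a.e.\ in $S$ or a.e.\ outside $S$. Countably many of the open sets $B'\times I\times\Lambda$ cover all the pairs $(x,t_0)$ under consideration, and only countably many $t_0$ were excluded. The claim follows.

{\bf Step 2.} For such $t$, for all indices $i,j$ and all $\xi\in C_c^\infty(\Omega)$, we have
\begin{equation}\label{eq:stokes}
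\int_{R^s_t}(\partial_i\xi\,\nu_j-\partial_j\xi\,\nu_i)\dd\HH^{N-1}=0.
\end{equation}
If $\supp\xi$ avoids $\partial E_t\setminus R_t$, this is Stokes' theorem. Otherwise, cover the compact set $\supp\xi\cap(\partial E_t\setminus R_t)$ by finitely many small balls with $\sum r_k^{N-2}<\varepsilon$, and cut $\xi$ off near these balls. By the area bound in Theorem \ref{thm:minimal}(1), the error is at most $C\varepsilon$. Integrating \eqref{eq:stokes} in $t$ and using the coarea formula completes the proof.
\end{proof}

For the statement on the trace, we approximate $u$ by solutions of a regular problem. Given $\varepsilon>0$ and a smooth function $v$, write
\[
W=\sqrt{\varepsilon^2+|\nabla v|^2},\qquad z=\frac{\nabla v}{W},\qquad a=\mathrm{Id}-z\otimes z,
\]
and let $a(\cdot,\cdot)$ be the associated positive bilinear form. The inequality below is a form of the superharmonicity of $1/W$ on a minimal graph, which underlies the classical gradient estimates (see \cite{BDM} and \cite[Chapter 16]{GT}). The lower order term will select a prescribed solution of \eqref{eq:lgp} in the limit; in \cite{BS}, Ekeland's principle serves a similar purpose.

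\begin{lemma}\label{lem:regular}
Let $D$ be a smooth bounded convex domain. Let $G,\tilde u\in C^\infty(\overline D)$ be bounded by $M$ in absolute value, and let $F(x,t)=\chi(x)(t-\tilde u(x))$ with $0\le\chi\in C_c^\infty(D)$. Then there is $v\in C^\infty(\overline D)$ such that $|v|\le M$ and
\begin{equation}\label{eq:pmc}
\dive z=F(x,v)\quad\text{in }D,\qquad v=G\quad\text{on }\partial D.
\end{equation}
Suppose that $|F|+|\nabla_xF|\le\kappa$ on $D\times[-M,M]$. For $L>0$, put $\theta=e^{-L/W}$, and on $\partial D$ put $p=(\varepsilon^2+|\nabla_\tau G|^2)^{1/2}$, where $\nabla_\tau$ is the tangential gradient. Then every nonnegative $\psi\in C^2(\overline D)$ which vanishes on $\partial D$ satisfies
\begin{equation}\label{eq:bochner}
-\int_D\theta W\,a:D^2\psi\le\int_{\partial D}\min\Big(p,\frac{p^2}{L}\Big)|\nabla\psi|\dd\HH^{N-1}+\kappa L\int_D\psi+\kappa\|\nabla\psi\|_\infty\int_DW.
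\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $v$ be a smooth solution of \eqref{eq:pmc}. Testing with $(v-M)_+$ and $(v+M)_-$ gives $|v|\le M$. Put $H=F(x,v)$. We have $\nabla z=aD^2v/W$ and $\nabla W=D^2v\,z$, so the field $Y=(z\cdot\nabla)z$ equals $a\nabla W/W$. Differentiating, we obtain
\begin{equation}\label{eq:identities}
\dive(Wa)=-H\nabla v,\qquad\dive Y=\frac{\operatorname{tr}\big((aD^2v)^2\big)}{W^2}+z\cdot\nabla_xF+\chi\,z\cdot\nabla v\ge-\kappa.
\end{equation}
The trace is nonnegative because it equals $|a^{1/2}D^2v\,a^{1/2}|^2$.

{\bf Step 2.} By \cite[Theorem 13.8]{GT} and elliptic regularity, existence follows from a $C^1$ bound for solutions with data $(\lambda F,\lambda G)$ which is uniform in $\lambda\in[0,1]$. The estimates below are uniform in $\lambda$, so we omit it.

Let $y\in\partial D$, and let $\ell$ be the distance from the tangent hyperplane at $y$. Consider $w=G+\beta(\ell)$ on $D\cap\{\ell<k^{-1/2}\}$, where $\beta(t)=K^{-1}\log(1+kt)$, so that $\beta''=-K(\beta')^2$. Fix $K$ with $K\varepsilon^2>5N\|D^2G\|_\infty$. For large $k$, independent of $y$, we have $\chi=0$ and $\beta'\ge\varepsilon+|\nabla G|$ on this set, and $\beta(k^{-1/2})\ge2M$. The matrix $a$ associated with $w$ then satisfies $a(\nabla\ell,\nabla\ell)\ge\varepsilon^2/(5\beta'^2)$, so
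\[
a:D^2w\le N\|D^2G\|_\infty-K\varepsilon^2/5<0.
\]
By comparison, $v\le w$ on this set, with equality at $y$. Likewise $v\ge G-\beta(\ell)$. This bounds $\nabla v$ on $\partial D$.

For the interior bound, let $\mathcal L\phi=W^{-1}\dive(Wa\nabla\phi)=a:D^2\phi-Hz\cdot\nabla\phi$. By \eqref{eq:identities} and the identity $Wa\nabla v=\varepsilon^2z$,
\[
\mathcal L\log W\ge-\kappa+a(\nabla\log W,\nabla\log W),\qquad|\mathcal Lv|\le\varepsilon\kappa,\qquad a(\nabla v,\nabla v)=\varepsilon^2|z|^2.
\]
At an interior maximum of $\log W+K'v$ we therefore have $0\ge-\kappa+(K'\varepsilon)^2|z|^2-K'\varepsilon\kappa$. For large $K'$ this forces $|z|^2\le1/2$, that is, $W\le\sqrt2\varepsilon$. Hence $W$ is bounded on $\overline D$.

{\bf Step 3.} We have $Wa\nabla\theta=L\theta Y$, and $\dive(\theta Y)\ge-\kappa$ because $\nabla\theta\cdot Y\ge0$. On $\partial D$ we have $\nabla\psi=-|\nabla\psi|n$. Integrating by parts twice gives
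\[
\int_D\theta W\,a:D^2\psi=-\int_{\partial D}\theta W\,a(n,n)|\nabla\psi|\dd\HH^{N-1}+L\int_D\psi\dive(\theta Y)+\int_D\theta H\,\nabla v\cdot\nabla\psi.
\]
On $\partial D$, $a(n,n)=p^2/W^2$ and $p\le W$. Since $\theta\le1$ and $\theta/W\le1/L$, we get $\theta Wa(n,n)\le\min(p,p^2/L)$. This proves \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
{\bf Step 1.} By Proposition \ref{prop:curlfree}, there is $u^s\in BV(\Omega)$ with $Du^s=D^su$, which we normalise to have mean zero. Then $u^a=u-u^s\in W^{1,1}(\Omega)$, and both functions are of least gradient by Lemma \ref{lem:basic}(1).

The truncations $u_M$ of $u$ at $\pm M$ are of least gradient and their traces lie in $W^{1,1}_{loc}(U)$. Since $|D(u-u_M)|(\Omega)\to0$, we have $u_M^s\to u^s$ in the norm of $BV(\Omega)$, and so $Tu^s_M\to Tu^s$ in $L^1(\partial\Omega)$. We may therefore assume that $|u|\le M$. It suffices to show that $Tu^s$ is constant near a given point $x_0\in U$.

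{\bf Step 2.} We construct a concave version of Lieberman's regularised distance \cite{Lie}. Let $d$ be the signed distance from $\partial\Omega$, positive in $\Omega$. It is concave and $1$-Lipschitz on $\R^N$. With a standard mollifier $\rho$ supported in the unit ball, put
\[
\Theta(x,t)=\int d(x-ty/2)\rho(y)\dd y.
\]
This function is concave in $(x,t)$, $\frac12$-Lipschitz in $t$, and smooth for $t>0$. Let $h(x)$ be the unique solution $t$ of $\Theta(x,t)=t$. The subgraph of $h$ is the convex set $\{\Theta(x,t)\ge t\}$, so $h$ is concave. Moreover, $h$ is $2$-Lipschitz, and in $\Omega$ it is smooth and satisfies $\frac23d\le h\le2d$. For small $s>0$, the set $\{h>s\}$ is a smooth convex domain, since the gradient of a concave function vanishes only at maximum points.

Next we extend $g$. Write $B_r=B(x_0,r)$. For small $r$ and in suitable coordinates, $\Omega\cap B_{4r}=\{x_N>b(x')\}\cap B_{4r}$, where $b$ is Lipschitz and $g^\flat(x')=g(x',b(x'))$ is of class $W^{1,1}$ on the projection $B'$ of $B_{4r}$. Interpolating between $g^\flat(x')$ and $u$ with a cutoff function, we obtain $G\in BV(\Omega)$ with
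\[
|G|\le M,\qquad TG=g,\qquad G(x)=g^\flat(x')\quad\text{in }\Omega\cap B_{2r}.
\]
By the de la Vall\'ee Poussin criterion, there is a convex nondecreasing $\Phi\ge1$ with $\Phi(t)/t\to\infty$ and $\Phi(|\nabla g^\flat|)\in L^1(B')$.

For small $\sigma>0$, let $\Sigma=\{\sigma<h<2\sigma\}$, and let $\tilde G$ be a mollification of $G$ at a scale less than $\sigma/4$, so fine that $\int_\Sigma|\tilde G-G|\le\sigma^2$. Since $T(u-G)=0$, and by Jensen's inequality,
\[
\int_\Sigma\big(|u-\tilde G|+|G-\tilde G|\big)=o(\sigma),\qquad\int_{\Sigma\cap B_r}\Phi(|\nabla\tilde G|)\le\int_{\{0<d<4\sigma\}\cap B_{2r}}\Phi(|\nabla G|)\le C\sigma.
\]
By the coarea formula for $h$, we can choose $s\in(\sigma,2\sigma)$ such that, as $\sigma\to0$,
\begin{equation}\label{eq:slice}
\int_{\{h=s\}}\big(|u-\tilde G|+|G-\tilde G|\big)\dd\HH^{N-1}\to0,\qquad\int_{\{h=s\}\cap B_r}\Phi(|\nabla\tilde G|)\dd\HH^{N-1}\le C.
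\end{equation}
We also require that both traces of $u$ and of $G$ on $\{h=s\}$ equal their Lebesgue values, which is true for a.e.\ $s$.

{\bf Step 3.} We now approximate $u$. For $m\in\mathbb N$, take $\chi_m\in C^\infty_c(\Omega)$ with $0\le\chi_m\le1$ and $\chi_m=1$ on $\{h\ge1/m\}$. Take $\tilde u_m\in C^\infty(\overline\Omega)$ with $|\tilde u_m|\le M$ and $\|\tilde u_m-u\|_{L^2}\le1/m$. Choose $\delta_m\in(0,1)$ so small that $F_m(x,t)=\delta_m\chi_m(x)(t-\tilde u_m(x))$ satisfies $|F_m|+|\nabla_xF_m|\le1/m$ for $|t|\le M$. After that, choose $\varepsilon_m\in(0,1)$, a level $s_m<1/m$ and a function $G_m=\tilde G$ as in \eqref{eq:slice}, such that $\Omega_m=\{h>s_m\}$ contains $\supp\chi_m$ and
\[
e_m:=\varepsilon_m|\Omega|+\int_{\partial\Omega_m}\big(|u-G_m|+|G-G_m|\big)\dd\HH^{N-1}+|DG|(\Omega\setminus\Omega_m)\le\frac{\delta_m}{m}.
\]
Let $v_m$ be the solution given by Lemma \ref{lem:regular} on $\Omega_m$ with data $\varepsilon_m,F_m,G_m$. We drop the index from $W,z,a,\theta,p$.

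Since $|z|\le1$, integration by parts gives
\[
|Du|(\Omega)\ge\int_{\Omega_m}z\cdot Du=\int_{\Omega_m}z\cdot\nabla v_m+\int_{\partial\Omega_m}(u-G_m)\,z\cdot n\dd\HH^{N-1}+\int_{\Omega_m}(v_m-u)F_m(x,v_m).
\]
We have $z\cdot\nabla v_m\ge W-\varepsilon_m$ and $2(v_m-u)(v_m-\tilde u_m)\ge(v_m-u)^2-(u-\tilde u_m)^2$. Hence
\begin{equation}\label{eq:upper}
\int_{\Omega_m}W+\frac{\delta_m}2\int_{\Omega_m}\chi_m(v_m-u)^2\le|Du|(\Omega)+e_m+\frac{\delta_m}{2m^2}.
\end{equation}
Extended by $G$ outside $\Omega_m$, the function $v_m$ is a competitor in \eqref{eq:lgp}, so
\begin{equation}\label{eq:lower}
|Du|(\Omega)\le\int_{\Omega_m}|\nabla v_m|+e_m.
\end{equation}
Combining \eqref{eq:upper} and \eqref{eq:lower}, we get $\int\chi_m(v_m-u)^2\le5/m$. So the extended functions converge to $u$ in $L^2(\Omega)$. It follows that the measures $\nabla v_m\,\mathcal L^N\res\Omega_m$ converge weakly* to $Du$ in $\Omega$, and that their total masses converge to $|Du|(\Omega)$.

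{\bf Step 4.} Fix $\phi\in C_c^\infty(B_r)$ with $0\le\phi\le1$ and $\phi=1$ on $B_{r/2}$. Let $\nu=Du/|Du|$. For $\eta\in(0,\frac12)$ and a unit vector $e$, put
\[
q_\eta(x,e)=\phi(x)^2\,\frac{|\nabla h(x)|^2-(\nabla h(x)\cdot e)^2}{(h(x)+\eta)^2}.
\]
We claim that, with $C$ independent of $\eta$,
\begin{equation}\label{eq:log}
\int_\Omega q_\eta(x,\nu)\dd|D^su|\le C\log(1/\eta).
\end{equation}

On $\overline{\Omega_m}$, let $\lambda=\log(1+(h-s_m)/\eta)$ and $\psi=\phi^2\lambda$. By concavity of $h$, we have $D^2\lambda\le-\nabla\lambda\otimes\nabla\lambda$. Therefore, by the Cauchy--Schwarz inequality for $a$,
\[
a:D^2\psi\le-\phi^2a(\nabla\lambda,\nabla\lambda)+4\phi\,a(\nabla\phi,\nabla\lambda)+C\lambda\le-\tfrac12\phi^2a(\nabla\lambda,\nabla\lambda)+C\log(1/\eta).
\]
We insert this in \eqref{eq:bochner}, with $\kappa=1/m$. On $\partial\Omega_m$, the function $|\nabla\psi|$ is at most $2/\eta$ and vanishes outside $B_r$. Also $\min(p,p^2/L)\le c_L\Phi(|\nabla G_m|)$, where
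\[
c_L=\sup_{t\ge0}\frac{\min(1+t,(1+t)^2/L)}{\Phi(t)}\to0\qquad\text{as }L\to\infty.
\]
Using \eqref{eq:slice} and \eqref{eq:upper}, we obtain for fixed $L$ and $\eta$
\begin{equation}\label{eq:limsup}
\limsup_{m\to\infty}\int_{\Omega_m}\theta W\phi^2a(\nabla\lambda,\nabla\lambda)\le C\log(1/\eta)+\frac{Cc_L}{\eta}.
\end{equation}

To bound the left hand side from below, note that $\theta W\ge(|\nabla v_m|-L)_+$, and that $\phi^2a(\nabla\lambda,\nabla\lambda)\ge q_\eta(x,\nabla v_m/|\nabla v_m|)$ wherever $\nabla v_m\neq0$. Let $\beta\in C_c(\Omega)$ with $0\le\beta\le1$. By Step 3 and Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, the left hand side of \eqref{eq:limsup} is at least
\[
\int_\Omega\beta\,q_\eta(x,\nu)\dd|Du|-L\|q_\eta\|_\infty\int_\Omega\beta\dd x.
\]
Let $\beta$ decrease to the characteristic function of a compact Lebesgue-null set, and take the supremum over such sets. This bounds the left hand side of \eqref{eq:log} by the right hand side of \eqref{eq:limsup}. Letting $L\to\infty$ proves \eqref{eq:log}.

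{\bf Step 5.} Let $\zeta_\eta=\log(1+h/\eta)/\log(1/\eta)$. These functions are smooth in $\Omega$, Lipschitz on $\overline\Omega$ and zero on $\partial\Omega$. They are uniformly bounded, and they converge to $1$ pointwise in $\Omega$ as $\eta\to0$. By \eqref{eq:log} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cutoff}
\int_{\Omega\cap B_{r/2}}|\nabla\zeta_\eta\wedge\nu|\dd|Du^s|\le\frac{C}{\sqrt{\log(1/\eta)}}\to0.
\end{equation}
Let $\xi\in C_c^\infty(B_{r/2})$. Since $Du^s$ is curl-free, we have
\[
\int_\Omega\big(\partial_i(\xi\zeta_\eta)\nu_N-\partial_N(\xi\zeta_\eta)\nu_i\big)\dd|Du^s|=0.
\]
To justify the test function, replace $\zeta_\eta$ by $\beta_k(\zeta_\eta)$, where $\beta_k$ is smooth, vanishes near $0$, and $\beta_k'\to1$ boundedly on $(0,\infty)$; then use dominated convergence. Letting $\eta\to0$, and using \eqref{eq:cutoff} and the Gauss--Green formula, we get
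\[
0=\int_\Omega\big(\partial_i\xi\,\nu_N-\partial_N\xi\,\nu_i\big)\dd|Du^s|=\int_{\partial\Omega}Tu^s\,\big(\partial_i\xi\,n_N-\partial_N\xi\,n_i\big)\dd\HH^{N-1}.
\]
Take $i<N$ and $\xi(x)=\xi_1(x')\xi_2(x_N)$, where $\xi_1$ is supported close to $x_0'$ and $\xi_2=1$ near $b(\supp\xi_1)$. The identity becomes
\[
\int Tu^s(x',b(x'))\,\partial_i\xi_1(x')\dd x'=0.
\]
So $Tu^s$ is constant near $x_0$.
\end{proof}

\section{Applications to piecewise Sobolev data}\label{sec:pieces}

Theorem \ref{thm:singular} reduces the study of $D^su$ to a problem with locally constant data. When $g$ has finitely many pieces, this amounts to finitely many Plateau problems, and we recover SBV regularity.

\begin{corollary}\label{cor:pieces}
Let $K\subset\partial\Omega$ be a closed $\HH^{N-1}$-null set such that $\partial\Omega\setminus K$ has finitely many connected components. Let $g\in L^1(\partial\Omega)\cap W^{1,1}_{loc}(\partial\Omega\setminus K)$, and suppose that \eqref{eq:lgp} has a solution. \\
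(1) Some solution is the sum of a function in $W^{1,1}(\Omega)$ and a function in $BV(\Omega)$ with finitely many values. In particular, it lies in $SBV(\Omega)$. \\
(2) If $\partial\Omega\setminus K$ is connected, then every solution lies in $W^{1,1}(\Omega)$. \\
(3) Suppose that for each union $A$ of components of $\partial\Omega\setminus K$, at most countably many characteristic functions solve \eqref{eq:lgp} with datum $\chi_A$. Then every solution lies in $SBV(\Omega)$.
\end{corollary}

\begin{proof}
Let $u=u^a+u^s$ be any solution. By Theorem \ref{thm:singular}, $Tu^s$ is constant on each component of $\partial\Omega\setminus K$. Let $c_1<\dots<c_k$ be its values. By Lemma \ref{lem:basic}(2), $c_1\le u^s\le c_k$, and (2) follows.

For $i<k$, let $A_i=\{Tu^s>c_i\}$ and let $m_i$ be the infimum in \eqref{eq:lgp} for the datum $\chi_{A_i}$. If $Tw_i=\chi_{A_i}$, then $c_1+\sum_i(c_{i+1}-c_i)w_i$ has the same trace as $u^s$. Hence
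\[
|Du^s|(\Omega)\le\sum_i(c_{i+1}-c_i)m_i.
\]
For a.e.\ $t\in(c_i,c_{i+1})$, the function $\chi_{\{u^s>t\}}$ has trace $\chi_{A_i}$, so $P(\{u^s>t\};\Omega)\ge m_i$. By the coarea formula, equality holds for a.e.\ such $t$. Choosing one such level $t_i$ for each $i$, we see that
\[
u^a+c_1+\sum_i(c_{i+1}-c_i)\chi_{\{u^s>t_i\}}
\]
is a solution, which proves (1). Under the assumption of (3), $Du^s$ is concentrated on countably many reduced boundaries, so $D^cu=0$.
\end{proof}

The existence assumption holds, for example, if $\partial\Omega$ is of class $C^2$ with positive mean curvature and $g\in BV(\partial\Omega)$, see \cite{Mey}. To verify the assumption in (3), we use Morgan's finiteness theorem \cite{Mor}, proved for $N=3$ by Hardt and Simon \cite{HS}: if $N\le7$, a compact oriented $C^\infty$ submanifold of $\R^N$ of dimension $N-2$, without boundary, bounds only finitely many area-minimising integral currents.

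\begin{corollary}\label{cor:smooth}
In the setting of Corollary \ref{cor:pieces}, suppose that $3\le N\le7$ and that $K$ is a compact $(N-2)$-dimensional $C^\infty$ submanifold of $\R^N$ without boundary. Then every solution to \eqref{eq:lgp} lies in $SBV(\Omega)$.
\end{corollary}

\begin{proof}
Let $A$ be as in Corollary \ref{cor:pieces}(3). By the constancy theorem, the boundary $\Gamma$ of the current $[\![A]\!]$ is a union of oriented components of $K$. If $\chi_E$ solves \eqref{eq:lgp} with datum $\chi_A$, then $[\![A]\!]-\partial[\![E]\!]$ has boundary $\Gamma$ and mass $P(E;\Omega)$.

This current is area-minimising. Indeed, projecting a competitor onto $\overline\Omega$ does not increase its mass. The projection has the form $[\![A]\!]-\partial[\![w]\!]$ for an integer-valued $w\in BV(\Omega)$, and its mass is $|Dw|(\Omega)+\int_{\partial\Omega}|Tw-\chi_A|\dd\HH^{N-1}$. This is at least $P(E;\Omega)$, because \eqref{eq:lgp} and its relaxation have the same infimum (see \cite{MRL}). By the finiteness theorem, there are only finitely many such sets $E$.
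\end{proof}

Thus, on a ball in $\R^3$, a datum in $BV(\partial\Omega)$ which is of class $W^{1,1}$ outside one smooth closed curve has only SBV solutions. By Theorem \ref{thm:counter}, two smooth closed curves are enough to produce a Cantor part.

\end{document}
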